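\documentclass[10pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\tS}{\widetilde{\mathcal{S}}}

\title{Sobolev norms explosion on irrational tori\\ through an exact Volterra lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorems of Giuliani and Guardia on the growth of Sobolev norms for the defocusing cubic NLS on two-dimensional irrational tori. It covers every $s>0$, $s\neq1$, and includes the time estimates.

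The known proofs shadow a chain of heteroclinic orbits of a toy model. We show instead that the resonant system has an explicit family of solutions whose intensities obey the Volterra lattice exactly, and for this lattice the transfer of energy follows by integrating the equations once. The frequencies are the values of one generic multi-affine polynomial. No normal form is needed.
\end{abstract}

\tableofcontents

\section{Introduction}

A solution of a Hamiltonian PDE on a compact manifold can move its energy between distant Fourier modes while its conserved quantities stay fixed. Sobolev norms detect such transfers, and Bourgain \cite{Bou} asked how large they can become for the defocusing cubic nonlinear Schr\"odinger equation (NLS) on $\T^2$.

Colliander, Keel, Staffilani, Takaoka and Tao \cite{CKSTT} proved that, for $s>1$, there are solutions on the square torus whose $H^s$ norm starts below any given threshold and later exceeds any other. Guardia and Kaloshin \cite{GK} estimated the time this takes, and the range $0<s<1$ was studied in \cite{Hani,GHHMP}. These works use a finite set $\Lambda\subset\Z^2$, divided into generations, on which the resonant part of the equation reduces to the \emph{toy model}
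\begin{equation}\label{toy}
-\ii\dot b_g=-|b_g|^2b_g+2\overline{b_g}\,(b_{g-1}^2+b_{g+1}^2).
\end{equation}
Their hardest step is to construct an orbit of \eqref{toy} that follows a long chain of non-transverse heteroclinic connections (see also \cite{DSZ}). Recently Chen \cite{Chen} constructed solutions on the square torus whose $H^s$ norm, $s>1$, tends to infinity, by a different mechanism.

\medskip

On an irrational torus most of the resonances needed for $\Lambda$ are absent, as Staffilani and Wilson observed \cite{SW}. Giuliani and Guardia \cite{GG} nevertheless obtained growth, by placing $\Lambda$ in a sublattice $p\Z\times q\Z$ with $p/q$ close to the ratio of the periods. Their proof combines a partial Birkhoff normal form, the set of \cite{CKSTT,GHHMP} and the orbit of \cite{GK}. With the same ingredients, Giuliani \cite{Giu} added convolution potentials and, for $s>1$, obtained a polynomial time bound when only the $L^2$ norm is required to be small.

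\medskip

In this paper we prove the two main theorems of \cite{GG} without any of these three ingredients. We keep the sublattice of \cite{GG}. From \cite{CKSTT} we keep the idea of generations, the product that models their sizes, and the comparison of solutions in $\ell^1$. Two steps are, to our knowledge, new.
\begin{itemize}
\item We cancel the effect of the term $-|b_g|^2b_g$ in \eqref{toy} by replacing each mode with six modes on a circle. What remains is the Volterra lattice. This lattice appears in \cite{CMOS,HM}, under the name of discrete Burgers equation, as an approximation of \eqref{toy} that this very term spoils. Here it is exact for all times.
\item We obtain the whole frequency set, with all its non-degeneracy properties, from a single generic multi-affine polynomial.
\end{itemize}
The only results we quote are classical ones, used to measure the sets of admissible tori.

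\section{Main results}

For $\omega\ge1$ let $\T^2_{(1,\omega)}=(\R/2\pi\Z)\times(\R/2\pi\omega^{-1}\Z)$. We study
\begin{equation}\label{NLS}
\ii u_t=\Delta u-|u|^2u,\qquad (x,y)\in\T^2_{(1,\omega)}.
\end{equation}
We identify a function with the sequence of its Fourier coefficients and write
\[
u=\sum_{n=(j,k)\in\Z^2}u_n\,e^{\ii(jx+\omega ky)},\qquad
\|u\|_s^2=\sum_n\langle n\rangle^{2s}|u_n|^2,\qquad
\|u\|_{\ell^1}=\sum_n|u_n|,
\]
where $\langle n\rangle=\max\{1,|n|\}$. The following statements are Theorems 2.1 and 2.2 of \cite{GG}, the first with a better time bound. In both, ``large'' means larger than a constant depending on $s$ and $\omega$.

\begin{theorem}\label{thm1}
There is a set $\cS\subset[1,\infty)$ of irrational numbers, of full measure and hence of Hausdorff dimension $1$, with the following property. Let $\omega\in\cS$, $s>0$, $s\ne1$, and let $\cC$ be large. Then \eqref{NLS} has a nonzero smooth solution such that
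\[
\|u(T)\|_s\ge\cC\,\|u(0)\|_s,\qquad \sup_{t\in[0,T]}\|u(t)\|_0\le\cC^{-1}
\]
for some $0<T\le\cC^{\beta}$, where $\beta=\beta(s)>0$.
\end{theorem}

\begin{theorem}\label{thm2}
Let $s>0$, $s\ne1$. There is a set $\tS_{2s}\subset[1,\infty)$ of irrational numbers, of Hausdorff dimension $(1+s)^{-1}$, with the following property. If $\omega\in\tS_{2s}$, $\cC$ is large and $0<\mu\le1$, then \eqref{NLS} has a smooth solution such that, for some $T>0$,
\[
\|u(0)\|_s\le\mu,\qquad\|u(T)\|_s\ge\cC.
\]
For each $\tau>2s$ there is a subset $\tS_\tau\subset\tS_{2s}$ of Hausdorff dimension $2(2+\tau)^{-1}$ such that, if $\omega\in\tS_\tau$ and $\cC$ is large also in terms of $\tau$, one can take
\begin{equation}\label{time}
T\le\exp\Big(\frac1{\tau-2s}\Big(\frac{\cC}{\mu}\Big)^{\tilde\beta}\Big),\qquad\tilde\beta=\tilde\beta(s)>0.
\end{equation}
\end{theorem}

We add three remarks.
\begin{itemize}
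\item The proof applies equally to rational $\omega$. For $\omega=1$ it gives a new proof of the theorem of \cite{CKSTT}.
\item For $s>1$, the polynomial bound in Theorem \ref{thm1} is due to \cite{Giu}.
\item Our sets $\cS$ and $\tS_{2s}$ contain those described in \cite[\S2.1]{GG}, but our $\tS_\tau$ differs from the one described there. To get \eqref{time} for all large $\cC/\mu$, one needs the good rational approximations of $\omega$ not to be too sparse. In \cite[\S7]{GG} this comes from estimates on consecutive convergents which treat every large convergent as a good approximation. We put the requirement into the definition of $\tS_\tau$ and check that the dimension is still $2(2+\tau)^{-1}$. We claim no time bound when the good approximations are sparser.
\end{itemize}

\subsection{The Diophantine sets}

For $q\in\N$ let $d(q)$ be the distance from $q\omega$ to $\Z$. Among the irrational numbers $\omega\ge1$ we define
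\[
\cS=\Big\{\omega:\ \liminf_{q\to\infty}q\,d(q)=0\Big\},\qquad
\tS_{2s}=\Big\{\omega:\ \liminf_{q\to\infty}q^{1+2s}d(q)=0\Big\}.
\]
For $\tau>2s$, we say that $\omega\in\tS_\tau$ if for every sufficiently large $Q$ there is $q\in\N$ with
\begin{equation}\label{Stau}
Q\le q\le Q^{\log Q},\qquad d(q)\le q^{-1-\tau}.
\end{equation}
Clearly $\tS_\tau\subset\tS_{2s}$. We use three classical facts.
\begin{itemize}
\item[(a)] (Khinchin \cite{Kh}.) For almost every $\omega$, $d(q)\le(q\log q)^{-1}$ for infinitely many $q$.
\item[(b)] (Jarn\'ik--Besicovitch, see \cite[Theorem 10.3]{Fal}.) For $\tau>0$, the set of $\omega$ with $d(q)\le q^{-1-\tau}$ for infinitely many $q$ has Hausdorff dimension $2/(2+\tau)$.
\item[(c)] (\cite[Example 4.6]{Fal}.) Let $E_0\supset E_1\supset\cdots$, where $E_0$ is a unit interval and $E_k$ is a finite union of disjoint closed intervals whose maximal length tends to $0$. Suppose that each interval of $E_{k-1}$ contains at least $m_k\ge2$ intervals of $E_k$, separated by gaps at least $\delta_k$, with $\delta_k$ strictly decreasing. Then
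\[
\dim_H\bigcap_kE_k\ge\liminf_{k\to\infty}\frac{\log(m_1\cdots m_{k-1})}{-\log(m_k\delta_k)}.
\]
\end{itemize}

\begin{lemma}\label{lem:dim}
The set $\cS$ has full measure in $[1,\infty)$, $\dim_H\tS_\tau=2/(2+\tau)$ for $\tau>2s$, and $\dim_H\tS_{2s}=1/(1+s)$.
\end{lemma}

\begin{proof}
The first claim follows from (a), and the upper bounds on the dimensions follow from (b). The lower bound for $\tS_{2s}$ follows from that for $\tS_\tau$ as $\tau\downarrow2s$. For $\tS_\tau$ we use Jarn\'ik's construction with a controlled sequence of scales.

Take $Q_1$ large and put $\log Q_{k+1}=(\log Q_k)^{3/2}$, $l_k=(2Q_k)^{-2-\tau}$, $l_0=1$ and $E_0=[1,2]$. Let $E_k$ be the union of those intervals $[p/q,\,p/q+l_k]$, with $q\in(Q_k,2Q_k]$ prime and $q\nmid p$, that lie in $E_{k-1}$. Two such fractions differ by at least $(2Q_k)^{-2}$, so the gaps are at least $\delta_k=Q_k^{-2}/8$. For each $q$, an interval of $E_{k-1}$ contains at least $ql_{k-1}-4\ge Q_kl_{k-1}/2$ of these intervals. By Chebyshev's bound on the number of primes in $(Q_k,2Q_k]$, we may take $m_k=\lceil c\,l_{k-1}Q_k^2/\log Q_k\rceil$ with an absolute constant $c>0$. Then
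\[
\log m_{k-1}=(2+o(1))\log Q_{k-1},\qquad-\log(m_k\delta_k)=(2+\tau+o(1))\log Q_{k-1},
\]
and (c) gives $\dim_H\bigcap_kE_k\ge2/(2+\tau)$. If $\omega\in\bigcap_kE_k$ and $Q_{k-1}<Q\le Q_k$, the denominator $q$ of the interval of $E_k$ containing $\omega$ satisfies \eqref{Stau}. So every irrational point of $\bigcap_kE_k$ lies in $\tS_\tau$.
\end{proof}

\subsection{Heuristics}

For $n=n_1-n_2+n_3$ in $\Z^2$ put
\[
\Omega=|n_1|^2-|n_2|^2+|n_3|^2-|n|^2=-2\,(n_1-n_2)\cdot(n_3-n_2)\in\Z.
\]
If $p/q$ is very close to $\omega$, the Laplacian on the modes $p\Z\times q\Z$ is close to a large multiple of the Laplacian of the square torus. Solutions supported on these modes then follow the \emph{resonant system}
\begin{equation}\label{res}
\dot r_n=\ii\,\cN(r)_n,\qquad
\cN(r)_n=\sum_{\substack{n_1-n_2+n_3=n\\ \Omega=0}}r_{n_1}\overline{r_{n_2}}\,r_{n_3}.
\end{equation}
So the main task is to find a solution of \eqref{res} whose $H^s$ norm grows.

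If the term $-|b_g|^2b_g$ were absent from \eqref{toy}, the substitution $b_g=e^{\ii\pi g/4}\sqrt{I_g}$ would give the Volterra lattice $\dot I_g=4I_g(I_{g-1}-I_{g+1})$, in which mass flows in one direction only. That term rotates the phases and destroys this structure.

Now replace each mode by three antipodal pairs on a circle. The rectangles inside such a cluster change the coefficient $-1$ of the term into $-1+4=3$ if the three pairs are in phase. They change it into $-1-2=-3$ if the pairs carry the three cube roots of unity. Generations interact only through products of two opposite vertices of a rectangle. We give these two vertices clusters of opposite types, and the two rotations cancel in the product.

\paragraph{Plan of the paper.} Section \ref{sec:set} builds the frequency set, and Section \ref{sec:model} the solution of \eqref{res}. Section \ref{sec:approx} compares \eqref{NLS} with \eqref{res}. The theorems are deduced in Section \ref{sec:end}.

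\paragraph{Notation.} From now on $s>0$, $s\ne1$, is fixed and $\gamma=|s-1|$. The constant $C$ and the constants implicit in $\lesssim$, $\gtrsim$ and $\sim$ depend only on $s$. We identify $\Z^2$ with $\Z[\ii]$, so that $n\cdot n'=\operatorname{Re}(n\overline{n'})$.

\section{The frequency set}\label{sec:set}

Let $Z=\{\pm5,\pm5\ii,\pm(3+4\ii)\}$, which consists of three antipodal pairs on a circle. For $N\ge1$ define the \emph{generations}
\[
\Sigma_g=Z\times\{\pm1\}^g\times\{\pm\ii\}^{N-g}\quad(0\le g\le N),\qquad\Sigma=\Sigma_0\cup\dots\cup\Sigma_N\subset\C^{N+1}.
\]
Each has $6\cdot2^N$ points $v=(v_0,v_1,\dots,v_N)$. Let $\sigma_m$ be the map that changes the sign of the coordinate $v_m$. It preserves every generation.

\begin{definition}
A triple $(\xi,\eta,\zeta)\in\Sigma^3$ is a \emph{corner in direction $m$} if the three points agree outside the coordinate $m$, $\zeta_m=-\xi_m$ and $\eta_m\ne\pm\xi_m$.
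\end{definition}

We map $\Sigma$ into $\Z^2$ in such a way that the corners give the only right angles.

\begin{proposition}\label{prop:set}
There is an injective map $F\colon\Sigma\to\Z^2\setminus\{0\}$ with the following properties.
\begin{itemize}
\item[(i)] Let $\xi,\eta,\zeta\in\Sigma$ with $\xi\ne\eta$ and $\zeta\ne\eta$. Then $F(\xi)-F(\eta)$ and $F(\zeta)-F(\eta)$ are orthogonal if and only if $(\xi,\eta,\zeta)$ is a corner. For a corner in direction $m$,
\[
F(\xi)-F(\eta)+F(\zeta)=F(\sigma_m\eta).
\]
\item[(ii)] $|F|\le C^N$ on $\Sigma$, and the sums $S_g=\sum_{v\in\Sigma_g}|F(v)|^{2s}$ satisfy $S_g\sim2^{\gamma g}S_0$.
\end{itemize}
\end{proposition}

\begin{proof}
We take $F$ in the space $V$ of complex polynomials in $v_0,\dots,v_N$ of degree at most one in each variable. To each triple with $\xi\ne\eta$ and $\zeta\ne\eta$ we attach the real quadratic form
\[
\mathcal Q(P)=\operatorname{Re}\Big[\big(P(\xi)-P(\eta)\big)\overline{\big(P(\zeta)-P(\eta)\big)}\Big],\qquad P\in V.
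\]

\smallskip\noindent\emph{Step 1: $\mathcal Q\equiv0$ exactly for the corners.}
Along a line in direction $m$, any $P\in V$ has the form $c+c'v_m$. For a corner this gives $\mathcal Q(P)=|c'|^2(|\eta_m|^2-|\xi_m|^2)=0$, and also $P(\xi)-P(\eta)+P(\zeta)=P(\sigma_m\eta)$.

Conversely, assume that $\mathcal Q\equiv0$, and put $w=\xi-\eta$, $w'=\zeta-\eta$. If $w$ and $w'$ were linearly independent over $\C$, a linear form equal to $1$ on both would have $\mathcal Q=1$. Hence $w'=\lambda w$ with $\lambda\ne0$. A linear form equal to $1$ on $w$ then gives $\operatorname{Re}\lambda=0$. For $m\ne m'$, the polynomial $P=(v_m-\eta_m)(v_{m'}-\eta_{m'})$ gives
\[
0=\mathcal Q(P)=\lambda^2|w_mw_{m'}|^2.
\]
So $w$ and $w'$ are supported on a single coordinate $m$. The points $\xi_m,\eta_m,\zeta_m$ lie on a circle centred at $0$ and form a right angle at $\eta_m$. Therefore $\zeta_m=-\xi_m$, and the triple is a corner.

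\smallskip\noindent\emph{Step 2: choice of $F$.}
Put $\theta=1$ if $s>1$ and $\theta=\ii$ if $s<1$. Let
\[
D=2|\Sigma|^3,\qquad B=15\cdot2^ND,\qquad K=\lceil2^{1+N/(2s)}B\rceil,
\]
and look for $F$ in the form
\[
F=K\Pi+G,\qquad\Pi=\prod_{m=1}^N(1+\theta v_m),\qquad G=\sum_{J\subset\{0,\dots,N\}}h_J\prod_{m\in J}v_m.
\]
Consider the numbers $\mathcal Q(F)$ for the triples that are not corners, and the numbers $|F(v)|^2$ for $v\in\Sigma$. There are at most $|\Sigma|^3$ of them. Each is a polynomial of degree two in the real variables $\operatorname{Re}h_J,\operatorname{Im}h_J$. It is not identically zero, by Step 1, because $F$ ranges over all of $V$.

Their product is thus a nonzero polynomial of degree at most $D$. Such a polynomial is nonzero at some point with all coordinates in $\{0,1,\dots,D\}$, and we fix $G$ accordingly. Then $F$ maps $\Sigma$ into $\Z[\ii]\setminus\{0\}$ and satisfies (i). It is injective because $(\xi,\eta,\xi)$ is never a corner. Moreover $|G|\le2^{N+1}\cdot\sqrt2D\cdot5\le B$ on $\Sigma$, so $|F|\le2^NK+B\le C^N$.

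\smallskip\noindent\emph{Step 3: the sums $S_g$.}
The sums of $|1+\theta z|^{2s}$ over $z=\pm1$ and over $z=\pm\ii$ are $4^s$ and $2^{1+s}$, in some order. By the choice of $\theta$, the first is $2^\gamma$ times the second. Hence
\[
\sum_{v\in\Sigma_g}|\Pi(v)|^{2s}=2^{\gamma g}A,\qquad\text{with }A\ge6\text{ independent of }g.
\]
Where $\Pi\ne0$ we have $|\Pi|\ge1$, so $\frac12K|\Pi|\le|F|\le2K|\Pi|$. The points of $\Sigma_g$ where $\Pi=0$ contribute at most $6\cdot2^NB^{2s}\le K^{2s}A$ to $S_g$. Thus $S_g\sim2^{\gamma g}K^{2s}A$, which proves (ii).
\end{proof}

We set $\Lambda=F(\Sigma)$.

\section{The resonant model}\label{sec:model}

Let $(I_g)_{0\le g\le N}$ be the solution of the Volterra lattice
\begin{equation}\label{volterra}
\dot I_g=4I_g(I_{g-1}-I_{g+1}),\qquad I_g(0)=2^{-\gamma g},\qquad I_{-1}=I_{N+1}=0.
\end{equation}
The $I_g$ stay positive, and their sum is a constant in $[1,N+1]$. So the solution is global. We write $A_g(t)=\int_0^tI_g$. The lattice is integrable \cite{KvM}, but the following elementary estimate is all we need.

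\begin{lemma}\label{lem:transport}
At the time $T_0=(1+\gamma)N^3$ we have $I_N(T_0)\ge1/(4N)$.
\end{lemma}

\begin{proof}
Evaluate all the $A_g$ at $T_0$. Dividing \eqref{volterra} by $I_g$ and integrating gives
\[
4(A_{g-1}-A_{g+1})=\log\frac{I_g(T_0)}{I_g(0)}\le\log(N+1)+\gamma N\le(1+\gamma)N,\qquad1\le g\le N.
\]
Starting from any index, we apply this at most $N$ times, until the index reaches $N$ or $N+1$. Since $A_{N+1}=0$, we get $A_g\le A_N+T_0/(4N)$ for all $g$. Summing over $g$ and using $N+1\le2N$,
\[
T_0\le\sum_{g=0}^NA_g\le2NA_N+T_0/2.
\]
Thus $A_N\ge T_0/(4N)$. Finally $\dot I_N=4I_NI_{N-1}>0$, so $I_N(T_0)\ge A_N/T_0$.
\end{proof}

We now turn \eqref{volterra} into a solution of \eqref{res}. Define the \emph{type} of $v\in\Sigma$ by
\[
\chi(v)=\prod_{m=1}^N(\operatorname{Re}v_m+\operatorname{Im}v_m)\in\{\pm1\}.
\]
It does not depend on $v_0$, and $\chi(\sigma_mv)=-\chi(v)$ for $m\ge1$. Let $\phi$ be an even function on $Z$ that assigns the three cube roots of unity to the three antipodal pairs. Put $\alpha(v)=1$ if $\chi(v)=1$, and $\alpha(v)=\phi(v_0)$ if $\chi(v)=-1$. Let $M=6\cdot2^N\sum_gI_g$, which is constant in time.

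\begin{lemma}\label{lem:exact}
Set $r_n=0$ for $n\notin\Lambda$, and
\begin{equation}\label{ansatz}
r_{F(v)}(t)=\alpha(v)\sqrt{I_g(t)}\,\exp\Big[\ii\Big(\frac{\pi g}4+2Mt+3\chi(v)A_g(t)\Big)\Big],\qquad v\in\Sigma_g.
\end{equation}
Then $r$ solves \eqref{res}.
\end{lemma}

\begin{proof}
Write $r(v)$ for $r_{F(v)}$, and note that $\sum_n|r_n|^2=M$. The terms of $\cN(r)_n$ with $n_1=n_2$ or $n_3=n_2$ add up to $(2M-|r_n|^2)r_n$. By Proposition \ref{prop:set}(i), all other nonzero terms come from corners, and they have $n\in\Lambda$. So the equation holds for $n\notin\Lambda$.

Let $n=F(v)$ with $v\in\Sigma_g$. The corners that contribute are $(\xi,\sigma_mv,\sigma_m\xi)$, where $\xi\in\Sigma$ agrees with $v$ outside the coordinate $m$ and $\xi_m\ne\pm v_m$. Put $P_m(\xi)=r(\xi)\,r(\sigma_m\xi)$. Since $|r(\sigma_mv)|^2=I_g$, such a corner contributes
\[
P_m(\xi)\,\overline{r(\sigma_mv)}=r(v)\,I_g\,\frac{P_m(\xi)}{P_m(v)}.
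\]

\smallskip\noindent\emph{Directions $m\ge1$.} Here $\xi$ and $\sigma_m\xi$ have opposite types, so the phases $\pm3A$ cancel:
\[
P_m(\xi)=\ii^{g'}I_{g'}\,\phi(\xi_0)\,e^{4\ii Mt}\qquad\text{for }\xi\in\Sigma_{g'}.
\]
We have $\xi_m=\pm\ii v_m$ and $\xi_0=v_0$. These two points $\xi$ lie in $\Sigma_{g+1}$ if $m=g+1$, in $\Sigma_{g-1}$ if $m=g$, and outside $\Sigma$ otherwise. The total contribution is $2\ii(I_{g+1}-I_{g-1})\,r(v)$.

\smallskip\noindent\emph{Direction $m=0$.} There are four points $\xi$, with the same generation and type as $v$, and $P_0(\xi)/P_0(v)=(\alpha(\xi)/\alpha(v))^2$. If $\chi(v)=1$, these ratios add up to $4$. If $\chi(v)=-1$, they take each primitive cube root of unity twice and add up to $-2$. In both cases the contribution is $(1+3\chi(v))I_g\,r(v)$.

\smallskip
Adding the three contributions,
\[
\ii\,\cN(r)_{F(v)}=\Big[2(I_{g-1}-I_{g+1})+\ii\big(2M+3\chi(v)I_g\big)\Big]r(v).
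\]
By \eqref{volterra}, this is the derivative of \eqref{ansatz}.
\end{proof}

\begin{proposition}\label{prop:orbit}
There is $b=b(s)\ge1$ such that for every $\cK\ge2$ there are a finite set $\Lambda\subset\Z^2\setminus\{0\}$, a solution $r$ of \eqref{res} supported in $\Lambda$, and $T_0>0$ with
\[
\|r(T_0)\|_s\ge\cK\|r(0)\|_s,\qquad\|r(0)\|_s\ge1,\qquad
\max\Big\{T_0,\ \max_{n\in\Lambda}|n|,\ \sup_t\|r(t)\|_{\ell^1}\Big\}\le\cK^b.
\]
\end{proposition}

\begin{proof}
For the solution \eqref{ansatz} we have $\|r(t)\|_s^2=\sum_gI_g(t)S_g$. Proposition \ref{prop:set}(ii) and Lemma \ref{lem:transport} give
\[
1\le\|r(0)\|_s^2\lesssim NS_0,\qquad\|r(T_0)\|_s^2\gtrsim N^{-1}2^{\gamma N}S_0.
\]
The ratio of the two squared norms is therefore at least $\cK^2$ for some $N\lesssim\log\cK$. The three quantities in the maximum are bounded by $(1+\gamma)N^3$, $C^N$ and $6\cdot2^N(N+1)^{3/2}$ respectively, hence by a power of $\cK$.
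\end{proof}

\section{The approximation argument}\label{sec:approx}

Given $p,q\in\N$ and $\varepsilon>0$, we look for solutions of \eqref{NLS} of the form
\begin{equation}\label{sublattice}
u(t,x,y)=\varepsilon\sum_{n=(j,k)\in\Z^2}c_n(\varepsilon^2t)\,e^{\ii p^2|n|^2t}\,e^{\ii(pjx+\omega qky)}.
\end{equation}
Since $p^2j^2+\omega^2q^2k^2=p^2|n|^2+(\omega^2q^2-p^2)k^2$, equation \eqref{NLS} becomes
\begin{equation}\label{ceq}
\dot c_n=\ii\kappa k^2c_n+\ii\,\cN_t(c)_n,\qquad
\cN_t(c)_n=\sum_{n_1-n_2+n_3=n}e^{\ii\nu\Omega t}c_{n_1}\overline{c_{n_2}}\,c_{n_3},
\end{equation}
where $t$ now denotes the slow time and
\[
\kappa=\frac{\omega^2q^2-p^2}{\varepsilon^2},\qquad\nu=\frac{p^2}{\varepsilon^2}.
\]
The linear flow of \eqref{ceq} is an isometry of $\ell^1$, and $\ell^1$ is a convolution algebra. So Picard iteration gives a unique local solution in $\ell^1$, which continues as long as its norm stays bounded. For finitely supported data the function $u$ is smooth on the same interval, by Gronwall's lemma and the estimates
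\[
\|\langle n\rangle^l\cN_t(c)\|_{\ell^1}\le3^{l+1}\|c\|_{\ell^1}^2\|\langle n\rangle^lc\|_{\ell^1},\qquad l\in\N.
\]

\begin{lemma}\label{lem:approx}
Let $X\ge1$ and $T_0\le X$. Let $r$ solve \eqref{res} on $[0,T_0]$, with support in $\{|n|\le X\}$ and $\|r(t)\|_{\ell^1}\le X$. If $\rho:=|\kappa|+\nu^{-1}<e^{-10X^3}$, then the solution of \eqref{ceq} with $c(0)=r(0)$ exists on $[0,T_0]$, and there
\[
\|c(t)-r(t)\|_{\ell^1}\le\rho\,e^{10X^3}.
\]
\end{lemma}

\begin{proof}
Put $z=c-r$ and $\mathcal O(t)=\cN_t(r)-\cN(r)$. Thus $\mathcal O$ is the part of the sum $\cN_t(r)$ with $\Omega\ne0$. Duhamel's formula reads
\[
z_n(t)=\ii\int_0^te^{\ii\kappa k^2(t-t')}\Big[\kappa k^2r_n+\mathcal O_n+\cN_{t'}(c)_n-\cN_{t'}(r)_n\Big]dt'.
\]
The first term contributes at most $|\kappa|X^4$ in $\ell^1$.

In the second, each product $r_{n_1}\overline{r_{n_2}}r_{n_3}$ is integrated against $e^{\ii(\nu\Omega-\kappa k^2)t'}$, where $|\Omega|\ge1$ and $|k|\le3X$. The assumption on $\rho$ gives $9|\kappa|X^2\le1\le\nu/2$, so $|\nu\Omega-\kappa k^2|\ge\nu/2$. We integrate by parts and use $\|\dot r\|_{\ell^1}\le X^3$. The contribution is at most $2\nu^{-1}(2X^3+3X^5T_0)\le10X^6/\nu$.

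As long as $\|z\|_{\ell^1}\le1$ we have $\|c\|_{\ell^1}\le2X$, and so $\|\cN_t(c)-\cN_t(r)\|_{\ell^1}\le7X^2\|z\|_{\ell^1}$. Gronwall's lemma then gives
\[
\|z(t)\|_{\ell^1}\le10\rho X^6e^{7X^3}\le\rho\,e^{10X^3}<1.
\]
By continuity, the solution exists and satisfies this bound on all of $[0,T_0]$.
\end{proof}

\section{Proofs of Theorems \ref{thm1} and \ref{thm2}}\label{sec:end}

Both theorems follow from one statement, with two choices of the amplitude $a$.

\begin{proposition}\label{prop:main}
There is $\beta_0=\beta_0(s)>0$ with the following property. Let $\omega\ge1$ and let $\cK$ be large in terms of $s$ and $\omega$. Suppose that $q\in\N$ and $a>0$ satisfy
\begin{equation}\label{cond}
a^{-2}q\,d(q)+a^2q^{-2}\le\exp(-\cK^{\beta_0}).
\end{equation}
Then \eqref{NLS} has a smooth solution on an interval $[0,T]$ such that
\[
\|u(0)\|_s=aq^s,\qquad\|u(T)\|_s\ge\cK\|u(0)\|_s,\qquad\|u(t)\|_0\le a,\qquad T\le\cK^{\beta_0}a^{-2}.
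\]
\end{proposition}

\begin{proof}
Take $\Lambda,r,T_0$ from Proposition \ref{prop:orbit}, applied with $\cK^2$ in place of $\cK$. Put $X=\cK^{2b}$ and $\beta_0=2b(4s+3)$, so that $\cK^{\beta_0}=X^{4s+3}$. We may assume that $X\ge2\omega$.

Let $p$ be an integer nearest to $q\omega$. Then $q\le p\le2\omega q$, and therefore
\begin{equation}\label{compare}
q|n|\le|(pj,qk)|\le2\omega q|n|\quad\text{for }n=(j,k),\qquad|\omega^2q^2-p^2|\le3\omega q\,d(q).
\end{equation}
Define $u$ by \eqref{sublattice} with $c(0)=r(0)$, and choose $\varepsilon$ so that $\|u(0)\|_s=aq^s$. From \eqref{compare} and $1\le\|r(0)\|_s\le X^{s+1}$ we get
\[
aX^{-2s-1}\le\varepsilon\le a.
\]
By \eqref{cond} and \eqref{compare}, for large $\cK$,
\[
\rho=|\kappa|+\nu^{-1}\le3\omega X^{4s+2}\exp(-X^{4s+3})\le\tfrac12X^{-s}e^{-10X^3}.
\]
By Lemma \ref{lem:approx}, $u$ exists up to the time $T=\varepsilon^{-2}T_0\le X^{4s+3}a^{-2}$, and $\|c(T_0)-r(T_0)\|_{\ell^1}\le\frac12X^{-s}$. Since $|n|\le X$ on $\Lambda$,
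\[
\Big(\sum_{n\in\Lambda}|n|^{2s}|c_n(T_0)|^2\Big)^{1/2}\ge\|r(T_0)\|_s-\tfrac12\ge\tfrac12\cK^2\|r(0)\|_s.
\]
Using \eqref{compare} again, for large $\cK$,
\[
\|u(T)\|_s\ge\tfrac12\cK^2\varepsilon q^s\|r(0)\|_s\ge\tfrac12(2\omega)^{-s}\cK^2\|u(0)\|_s\ge\cK\|u(0)\|_s.
\]
Finally, all the frequencies of $u(0)$ have modulus at least $q$. Conservation of mass gives $\|u(t)\|_0=\|u(0)\|_0\le q^{-s}\|u(0)\|_s=a$.
\end{proof}

The sizes of the sets $\cS$, $\tS_{2s}$ and $\tS_\tau$ were computed in Lemma \ref{lem:dim}. It remains to verify \eqref{cond}.

\paragraph{Proof of Theorem \ref{thm1}.}
Take $\cK=\cC$ and $a=\cC^{-1}$. For $\omega\in\cS$, the left side of \eqref{cond} tends to zero along a sequence of integers $q$. Proposition \ref{prop:main} gives the theorem with $\beta=\beta_0+2$.\hfill$\square$

\paragraph{Proof of Theorem \ref{thm2}.}
Take $\cK=\cC/\mu$ and $a=\mu q^{-s}$. Since $\cK^{-1}\le\mu\le1$, condition \eqref{cond} holds as soon as
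\begin{equation}\label{cond2}
\cK^2q^{1+2s}d(q)+q^{-2}\le\exp(-\cK^{\beta_0}).
\end{equation}
For $\omega\in\tS_{2s}$ such a $q$ exists. Proposition \ref{prop:main} then gives a solution with
\[
\|u(0)\|_s=\mu,\qquad\|u(T)\|_s\ge\cC,\qquad T\le\cK^{\beta_0+2}q^{2s}.
\]

Now let $\omega\in\tS_\tau$, and choose $q$ by \eqref{Stau} with $Q=\exp(\cK^{\beta_0+1})$. The left side of \eqref{cond2} is at most $\cK^2Q^{-(\tau-2s)}+Q^{-2}$, so \eqref{cond2} holds for large $\cK$. Since $q\le\exp(\cK^{2\beta_0+2})$, we obtain, again for large $\cK$,
\[
T\le\cK^{\beta_0+2}\exp\big(2s\,\cK^{2\beta_0+2}\big)\le\exp\Big(\frac{\cK^{2\beta_0+3}}{\tau-2s}\Big).
\]
This is \eqref{time} with $\tilde\beta=2\beta_0+3$.\hfill$\square$

\end{document}
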